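\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}

\title{Endpoint Gagliardo--Nirenberg inequalities\\ with several factors and mixed derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the inequalities
$$\|D^{\bm s}u\|_{L^{\bm q}}\lesssim\prod_{m=1}^M\|D^{\bm s_m}u\|_{L^{\bm p_m}}^{\theta_m}$$
on $\R^{d_1}\times\cdots\times\R^{d_n}$, with arbitrary mixed fractional derivatives and with the exponents $1$ and $\infty$ allowed on the right. First, for mixed norms with $\bm q$ finite and a gain of integrability in each block, we prove that the inequality holds exactly when it holds for product functions, and we make this criterion explicit. Second, for unmixed norms we determine all cases with $q=\infty$. This completes Chen's classification of the anisotropic Gagliardo--Nirenberg inequalities and shows that the endpoint inequality conjectured there to fail is always true. Finally, we determine all cases with $n=1$, and show that for $n=2$ the product criterion is false without a gain of integrability.
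\end{abstract}

\section{Introduction}
The inequalities of Gagliardo \cite{Ga} and Nirenberg \cite{Ni} bound a derivative of a function by a product of powers of two other norms. For fractional versions, see Hajaiej--Molinet--Ozawa--Wang \cite{HMOW}, Brezis--Mironescu \cite{BM} and Chen \cite{Ch}. We consider the most general form introduced in \cite{Ch}.

Write $x=(x_1,\dots,x_n)$ with blocks $x_j\in\R^{d_j}$, and let $\bm d=(d_1,\dots,d_n)$, $d=\sum_jd_j$. For $\bm s\in\R^n$, let $D^{\bm s}$ be the Fourier multiplier with symbol $\prod_j|\xi_j|^{\bm s(j)}$. The norm of $L^{\bm p}$ is obtained by taking the $L^{\bm p(1)}$ norm in $x_1$, then the $L^{\bm p(2)}$ norm in $x_2$, and so on. Operations and inequalities between vectors are componentwise. Let $\cS_0$ consist of the functions $u$ with $\hat u\in C_0^\infty(\prod_j(\R^{d_j}\setminus\{0\}))$. The question is when
\begin{equation}\label{GN}
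\|D^{\bm s}u\|_{L^{\bm q}}\lesssim\prod_{m=1}^M\|D^{\bm s_m}u\|_{L^{\bm p_m}}^{\theta_m},\qquad u\in\cS_0.
\end{equation}
Throughout the paper,
\begin{equation}\label{basic}
\bm s,\bm s_m\in\R^n,\qquad \bm q,\bm p_m\in[1,\infty]^n,\qquad \theta_m>0,\qquad \sum_m\theta_m=1.
\end{equation}
Put
$$\bm w_m=\Big(\bm s_m-\frac{\bm d}{\bm p_m}\Big)-\Big(\bm s-\frac{\bm d}{\bm q}\Big),\qquad \bm\kappa=\sum_m\frac{\theta_m}{\bm p_m}-\frac1{\bm q}.$$
The vector $\bm\kappa$ is the gain of integrability. Dilations and modulations give the necessary conditions
\begin{equation}\label{scaling}
\sum_m\theta_m\bm w_m=\bm 0,\qquad \bm\kappa\ge\bm0.
\end{equation}

Chen \cite[Theorem 1.1]{Ch} answered the question for $n=1$, $M=2$. For $n\ge2$ and $p_0\ne q$, \cite[Theorem 1.4]{Ch} decides the special case
\begin{equation}\label{pure}
\|u\|_{L^q}\lesssim\|u\|_{L^{p_0}}^{\theta_0}\prod_{j=1}^n\|D_{x_j}^{s_j}u\|_{L^{p_j}}^{\theta_j},\qquad u\in\cS(\R^d),
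\end{equation}
unless $(\theta_0,q)=(0,\infty)$. For \eqref{GN} itself, \cite[Theorem 3.7]{Ch} gives sufficient conditions. Each of them requires either that the $\bm w_m$ span $\R^n$ or that no exponent equals $1$.

Our first theorem needs neither restriction. Call the block $j$ \emph{critical} if $\bm w_m(j)=0$ for every $m$. Define $p^*$ by exchanging the two endpoints:
$$1^*=\infty,\qquad \infty^*=1,\qquad p^*=p\quad(1<p<\infty).$$

\begin{thm}\label{main}
Assume \eqref{basic}--\eqref{scaling}, $\bm\kappa>\bm0$ and $\bm q(j)<\infty$ for all $j$. The following are equivalent.
\begin{itemize}
\item[(1)] Inequality \eqref{GN} holds.
\item[(2)] Inequality \eqref{GN} holds for products $u=\prod_ju_j(x_j)$.
\item[(3)] Every critical block $j$ satisfies
\begin{equation}\label{crit}
\frac1{\bm q(j)}\le\sum_{m=1}^M\frac{\theta_m}{\bm p_m(j)^*}.
\end{equation}
\end{itemize}
\end{thm}

The answer for the target $L^\infty$ has a different form. Let $e_1,\dots,e_n$ be the standard basis of $\R^n$, and put
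$$I=\{j: e_j\notin\operatorname{span}(\bm w_1,\dots,\bm w_M)\}.$$

\begin{thm}\label{infty}
Assume \eqref{basic}--\eqref{scaling}, $\bm q=(\infty,\dots,\infty)$ and $\bm p_m=(p_m,\dots,p_m)$. Then \eqref{GN} holds if and only if either $I=\varnothing$, or each $m$ satisfies one of the following:
\begin{itemize}
\item $p_m=1$ and there is no critical block;
\item $p_m=\infty$ and $\bm s_m(j)=\bm s(j)$ for all $j\in I$.
\end{itemize}
\end{thm}

Thus, for unmixed norms, \eqref{GN} is decided whenever there is a gain of integrability. This covers \eqref{pure} completely. Indeed, scaling there gives $\theta_js_j=d_j\kappa$ for all $j\ge1$, so the case $\kappa=0$ is H\"older's inequality. The case left open in \cite{Ch} reads as follows.

\begin{cor}\label{cor}
Let $(\theta_0,q)=(0,\infty)$, $\theta_j>0$ for $j\geq1$, $\sum_j\theta_j=1$, and $\theta_js_j=d_j\sum_i\theta_i/p_i>0$. Then \eqref{pure} holds if and only if $p_1,\dots,p_n\in\{1,\infty\}$ and at least two of them equal $1$. In particular, for every $n\ge2$,
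\begin{equation}\label{conj}
\|u\|_{L^\infty(\R^d)}\lesssim\prod_{j=1}^n\|D_{x_j}^{d_j/\theta_j}u\|_{L^1(\R^d)}^{\theta_j}.
\end{equation}
\end{cor}

\begin{rem}
Conjecture 1.8 of \cite{Ch} asserts that \eqref{conj} fails, so it is false for all parameters with $n\ge2$. The necessity of $p_j\in\{1,\infty\}$ is \cite[Theorem 1.7]{Ch}. A negative case of Theorem \ref{infty} with two $L^\infty$ factors was found, on the torus, by Babenko--Korneichuk--Pichugov \cite{BKP}.
\end{rem}

\begin{rem}
Much is known when all factors are $L^1$ norms of pure derivatives. Kolyada \cite{Ko} proved Lorentz and Besov embeddings for fractional derivatives of this kind. The case $d=2$, $\theta_1=\theta_2$ of \eqref{conj} already follows from the $L^\infty$ estimate of Bousquet--Van Schaftingen \cite{BVS} for elliptic canceling operators. Stolyarov \cite{St1,St3} treats constrained $L^1$ spaces invariant under a one-parameter group of anisotropic dilations, including $q=\infty$, and \eqref{conj} is close to those results.

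Theorems \ref{main} and \ref{infty} allow a different exponent in each factor and assume no ellipticity. For example, they give
$$\|u\|_{L^q(\R^3)}^2\lesssim\|D_{x_1}^{2/q'}D_{x_2}^{2/q'}u\|_{L^1}\|D_{x_3}^{2/q'}u\|_{L^1},\qquad 1<q\le\infty.$$
\end{rem}

For one block no gain is needed. The next theorem extends \cite[Theorem 1.1]{Ch} to any number of factors, and replaces its list of exceptions by one condition.

\begin{thm}\label{one}
Assume \eqref{basic}--\eqref{scaling} and $n=1$. Then \eqref{GN} fails if and only if, for some $0<\delta\le d$,
\begin{equation}\label{bad}
s_m-s=\delta\Big(\frac1{p_m}-\frac1q\Big)\ \text{ for all }m,\qquad\text{and}\qquad\frac1{q^*}>\sum_m\frac{\theta_m}{p_m^*}.
\end{equation}
\end{thm}

It is natural to ask whether the equivalence of (1) and (2) in Theorem \ref{main} extends to $\bm\kappa=\bm0$. It does not, even for $1<q<\infty$.

\begin{prop}\label{counter}
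On $\R\times\R$, the inequality
\begin{equation}\label{false}
\|D_{x_1}D_{x_2}u\|_{L^{4/3}}\lesssim\|D_{x_1}^2u\|_{L^1}^{1/2}\|D_{x_2}^2u\|_{L^2}^{1/2}
\end{equation}
holds for products in $\cS_0$, but not for all $u\in\cS_0$.
\end{prop}

For $n\ge2$, we do not classify the cases in which $\bm q$ is finite and $\bm\kappa$ has a zero entry, nor properly mixed norms in which $\bm q$ has an infinite entry.

\begin{rem}
Theorem \ref{main} is proved by iterating a one-block inequality in which each factor carries its own Banach norm (Proposition \ref{vector}). To prove that inequality, we compare the $L^1$ factors with point masses at each scale and sum the errors by telescoping. This idea appears in Stolyarov's proof \cite{St2} of Maz'ya's $\Phi$-inequalities. Averaging the position of the point mass against the source measure, and normalizing by the local mass, are devices used by Long--Zou \cite[Section 2]{LZ}. Here they reduce the problem to estimates for sequences indexed by the scale.
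\end{rem}

Section \ref{sec2} contains the Banach-valued inequality and the one-block test functions. Section \ref{sec3} proves Theorems \ref{main} and \ref{infty} and Corollary \ref{cor}. Section \ref{sec4} proves Theorem \ref{one} and Proposition \ref{counter}.

\section{Fractional Gagliardo--Nirenberg inequalities in Banach spaces}\label{sec2}
In this section $n=1$. Fix an even $\varphi\in C_0^\infty((-3/2,3/2))$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-1,1]$. Let $\Delta_k$ be the multiplier with symbol $\varphi(2^{-k}|\xi|)-\varphi(2^{1-k}|\xi|)\geq0$, and let $\Psi$ be the kernel of $\Delta_0$. Then $(D^\alpha\Psi)(0)>0$ for every real $\alpha$. The sums of $\Delta_k$ over finite intervals of integers have kernels uniformly bounded in $L^1$.

Put
$$\Phi(x)=(1+|x|)^{-d-1},\qquad\Phi_k(x)=\Phi(2^kx),\qquad d\lambda_k=2^{kd}\,dx.$$
We use the elementary bounds
\begin{equation}\label{Phi}
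\Phi(x)\Phi(y)\le\Phi(x+y),\qquad\Phi*\Phi\lesssim\Phi,\qquad\min\{1,|x|\}\Phi(x)\lesssim\Phi(x)-\Phi(2x).
\end{equation}
By the last one, every Schwartz function $\phi$ satisfies
\begin{equation}\label{diff}
|\phi(x)-\phi(2x)|\lesssim\Phi(x)-\Phi(2x).
\end{equation}
For a Banach space $E$, let $\cS_0(E)$ be the set of $u$ with $\hat u\in C_0^\infty(\R^d\setminus\{0\};E)$.

\subsection{Two auxiliary estimates}
The first lemma is a form of the embeddings of Jawerth \cite{Ja} and Franke \cite{Fr}.

\begin{lemma}\label{JF}
If $1<p<r<\infty$, then
\begin{equation}\label{J}
\big\|\,\|2^{kd/p'}\Phi_k*f\|_{L^r(\lambda_k)}\big\|_{\ell^p_k}\lesssim\|f\|_{L^p}.
\end{equation}
If $1<r<q<\infty$, $Y$ is a continuous norm on $E$, and $u\in\cS_0(E)$, then
\begin{equation}\label{F}
\|u\|_{L^q(Y)}\lesssim\big\|\,\|2^{-kd/q}\Delta_ku\|_{L^r(\lambda_k;Y)}\big\|_{\ell^q_k}.
\end{equation}
\end{lemma}
\begin{proof}[\textbf{Proof}]
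Let $Tf(k)=2^{kd}\|\Phi_k*f\|_{L^r(\lambda_k)}$. Young's inequality gives $Tf(k)\lesssim2^{kd/t}\|f\|_{L^t}$ for $1\le t\le r$. Hence $T$ is of weak type $(t,t)$ when the point $k\in\Z$ has mass $2^{-kd}$. Marcinkiewicz interpolation gives \eqref{J}.

For \eqref{F}, reproduce $\Delta_ku$ with a Schwartz kernel to get $\|u\|_Y\lesssim\sum_k2^{kd}\Phi_k*\|\Delta_ku\|_Y$. Pair this with $0\le f\in L^{q'}$, and apply H\"older's inequality and \eqref{J} with the exponents $q'<r'$.
\end{proof}

\begin{lemma}\label{twosided}
Let $0<b\le1$ and $a>b$, and let $W:\Z\to[0,1]$ be monotone. Put
$$G_k^\pm=\sum_{h=1,2,4,\dots}|W_k-W_{k\pm2h}|^ah^{-b}.$$
Then $\|\min\{G^+,G^-\}\|_{\ell^{1/b}}\lesssim_{a,b}1$.
\end{lemma}
\begin{proof}[\textbf{Proof}]
For $j\ge1$, let $\ell_j^\pm(k)$ be the least $i\ge1$ with $|W_k-W_{k\pm i}|>2^{-j}$, or $\infty$ if there is none. If $2^{-j}<|W_k-W_{k\pm2h}|\le2^{1-j}$, then $2h\ge\ell_j^\pm(k)$. Thus $G^\pm\lesssim\sum_j2^{-ja}(\ell_j^\pm)^{-b}$, and
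$$\min\{G^+,G^-\}\lesssim\sum_{j,j'\ge1}G^{j,j'},\qquad G^{j,j'}=\min\{2^{-ja}(\ell_j^+)^{-b},\,2^{-j'a}(\ell_{j'}^-)^{-b}\}.$$
Fix $t\in(b/a,1)$. By symmetry, suppose $j\ge j'$. Since $\ell_{j'}^-\ge\ell_j^-$, a weighted geometric mean gives
$$(G^{j,j'})^{1/b}\le2^{-jta/b}(\ell_j^+)^{-t}(\ell_j^-)^{t-1}.$$
The level sets of $\lfloor2^jW\rfloor$ divide $\Z$ into at most $2^j+1$ intervals. On an unbounded interval one of $\ell_j^\pm$ is infinite, so the right side vanishes. On an interval with $N$ points, the sum of $(\ell_j^+)^{-t}(\ell_j^-)^{t-1}$ is at most
$$\sum_{i=1}^Ni^{-t}(N+1-i)^{t-1}\lesssim_t1.$$
Therefore $\|G^{j,j'}\|_{\ell^{1/b}}\lesssim2^{-(ta-b)\max\{j,j'\}}$, which is summable in $j,j'$.
\end{proof}

\subsection{Sufficient conditions}
\begin{prop}\label{vector}
Assume \eqref{basic}--\eqref{scaling}, $\kappa>0$, $q<\infty$, and one of the following:
\begin{itemize}
\item[(a)] $w_m\ne0$ whenever $p_m=1$;
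\item[(b)] $w_m=0$ for all $m$, and $1/q\le\sum_m\theta_m/p_m^*$.
\end{itemize}
Let $Y,X_1,\dots,X_M$ be continuous norms on a Banach space $E$ such that $\|y\|_Y\le\prod_m\|y\|_{X_m}^{\theta_m}$ for all $y\in E$. Then
$$\|D^su\|_{L^q(Y)}\lesssim\prod_m\|D^{s_m}u\|_{L^{p_m}(X_m)}^{\theta_m},\qquad u\in\cS_0(E).$$
The constant does not depend on $E$ or on the norms.
\end{prop}

\begin{proof}[\textbf{Proof}]
We may take $s=0$ and $u\ne0$. Let $f_m=D^{s_m}u$. After multiplying the norms by constants, we may assume $\|f_m\|_{L^{p_m}(X_m)}=1$ for all $m$. By \eqref{scaling},
\begin{equation}\label{prod}
\|y\|_Y\le\prod_m\big(2^{kw_m}\|y\|_{X_m}\big)^{\theta_m},\qquad k\in\Z.
\end{equation}

\emph{Step 1: a first bound.}
Let $\cA,\cB,\cC$ be the sets of $m$ with $p_m=1$, $1<p_m<\infty$ and $p_m=\infty$, respectively. Put $\Theta=\sum_{\cA}\theta_m$ and $\beta=\sum_{\cB}\theta_m/p_m$. Since $\kappa>0$, we can fix $\rho\in(1,2)$ with
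$$\frac1r:=\frac{\Theta+\beta}{\rho}>\frac1q.$$
Set $r_m=\rho p_m$, so that $1/r=\sum_m\theta_m/r_m$ and $1<r<q$. Define
$$F_{m,k}=2^{kd/p_m'}\Phi_k*\|f_m\|_{X_m},\qquad\gamma_{m,k}=\|F_{m,k}\|_{L^{r_m}(\lambda_k)},\qquad B_k=\prod_{m\in\cB}(\mathcal M\gamma_m)_k^{\theta_m},$$
where $\mathcal M$ is the Hardy--Littlewood maximal operator on $\Z$. Young's inequality gives $\gamma_{m,k}\lesssim1$ for all $m$. By \eqref{J} and the maximal theorem, $\|B\|_{\ell^{1/\beta}}\lesssim1$.

For scalar $\phi\in\cS_0$, put $u_k^\phi=2^{kd/q'}\phi(2^k\cdot)*u$ and $\phi^{(m)}=D^{-s_m}\phi$. Then
\begin{equation}\label{rep}
2^{kw_m}u_k^\phi=2^{kd/p_m'}\phi^{(m)}(2^k\cdot)*f_m,\qquad 2^{kw_m}\|u_k^\phi\|_{X_m}\lesssim F_{m,k}.
\end{equation}
Since $u_k^\Psi=2^{-kd/q}\Delta_ku$, by \eqref{F} it suffices to prove
\begin{equation}\label{goal}
\big\|\,\|u_k^\Psi\|_{L^r(\lambda_k;Y)}\big\|_{\ell^q_k}\lesssim1.
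\end{equation}
By \eqref{prod}, \eqref{rep} and H\"older's inequality, $\|u_k^\Psi\|_{L^r(\lambda_k;Y)}\lesssim B_k$. This proves \eqref{goal} if $\beta\ge1/q$. From now on we assume $\beta<1/q$. Then $\cA\ne\varnothing$, and
$$a:=\Theta/\rho>b:=1/q-\beta>0,\qquad\|GB\|_{\ell^q}\lesssim\|G\|_{\ell^{1/b}}$$
for every sequence $G$.

\emph{Step 2: local masses.}
Let $\mu$ be the probability measure with density $(\#\cA)^{-1}\sum_{\cA}\|f_m\|_{X_m}$. Put
$$\mu_k=\Phi_k*\mu,\qquad d\sigma_k=\frac{d\mu}{\mu_k},\qquad W_k=\int\mu_k^{\rho-1}\,d\mu.$$
We have $0<2^{-d-1}\mu_k\le\mu_{k+1}\le\mu_k\le1$, so $W$ is nonincreasing with values in $[0,1]$. Since $a>b$, telescoping gives, for fixed $L\geq1$,
\begin{equation}\label{tele}
\|(W_k-W_{k+L})^aB_k\|_{\ell^q_k}\lesssim1.
\end{equation}
The inequality $\min\{1,|1-t|\}\lesssim|1-t^{\rho-1}|$, applied to $t=\mu_l/\mu_k$, shows that
\begin{equation}\label{W}
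\int\min\{\mu_k,|\mu_k-\mu_l|\}^\rho\,d\sigma_k\le\int\min\{\mu_k,|\mu_k-\mu_l|\}\,\mu_k^{\rho-2}\,d\mu\lesssim|W_k-W_l|.
\end{equation}
By \eqref{Phi},
\begin{equation}\label{slow}
\Phi_k(x-z)\mu_k(z)\le\mu_k(x),\qquad\Phi_k(x-z)F_{m,k}(z)\le F_{m,k}(x).
\end{equation}
If $Q$ is a ball of radius $2^{-k}$, then $\mu_k\gtrsim\mu(Q)$ on $Q$, so $\sigma_k(Q)\lesssim1$. The values of $F_{m,k}$ on $Q$ are comparable by \eqref{slow}. Covering $\R^d$ by such balls with bounded overlap gives
\begin{equation}\label{trace}
\|F_{m,k}\|_{L^{r_m}(\sigma_k)}\lesssim\gamma_{m,k}.
\end{equation}

\emph{Step 3: passage from $\lambda_k$ to $\sigma_k$.}
Let $S=\{s_m:m\in\cA\}$. The functions $|\xi|^{-\alpha}$, $\alpha\in S$, are linearly independent. Hence there are $\phi_\alpha\in\cS_0$ such that, for $\alpha,\alpha'\in S$, the value $(D^{-\alpha'}\phi_\alpha)(0)$ is $1$ if $\alpha=\alpha'$ and $0$ otherwise. Put $c_\alpha=D^{-\alpha}\Psi$, and define $R_k$ by
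\begin{equation}\label{split}
u_k^\Psi(x)=\sum_{\alpha\in S}c_\alpha(2^k(x-z))\,u_k^{\phi_\alpha}(z)+R_k(x,z).
\end{equation}
By \eqref{rep},
$$2^{kw_m}R_k(x,z)=2^{kd/p_m'}\int K_m\big(2^k(x-z),2^k(z-z')\big)f_m(z')\,dz',$$
where $K_m(t,h)=\Psi^{(m)}(t+h)-\sum_\alpha c_\alpha(t)\phi_\alpha^{(m)}(h)$. All these functions are Schwartz, so $|K_m(t,h)|\lesssim\Phi(t+h)^2$ by \eqref{Phi}. If $m\in\cA$, then also $K_m(t,0)=0$, and the mean value theorem gives
$$|K_m(t,h)|\lesssim\min\{1,|h|\}\Phi(t+h)^2.$$

Let $\mathbb E$ denote the average in $z$ against the probability measure $\Phi_k(x-z)\,d\mu(z)/\mu_k(x)$. By \eqref{prod} and Jensen's inequality,
$$\mathbb E\|R_k(x,z)\|_Y\lesssim H_k(x)^\Theta\prod_{m\notin\cA}F_{m,k}(x)^{\theta_m},$$
where
$$H_k(x)=\frac1{\mu_k(x)}\iint\min\{1,2^k|z-z'|\}\,\Phi_k(x-z)\Phi_k(x-z')^2\,d\mu(z)\,d\mu(z').$$
Clearly $H_k\le\mu_k$. Since $1<\rho<2$, \eqref{slow} gives $\Phi_k(x-z')\mu_k(x)^{\rho-2}\le\mu_k(z')^{\rho-2}$. Using \eqref{Phi} and then \eqref{W}, we obtain
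\begin{align*}
\int H_k^\rho\,d\lambda_k&\le\int H_k\mu_k^{\rho-1}\,d\lambda_k\\
&\lesssim\iint\min\{1,2^k|z-z'|\}\,\Phi_k(z-z')\,\mu_k(z')^{\rho-2}\,d\mu(z)\,d\mu(z')\\
&\lesssim\int(\mu_k-\mu_{k+1})\mu_k^{\rho-2}\,d\mu\lesssim W_k-W_{k+1}.
\end{align*}
By H\"older's inequality, the $L^r(\lambda_k)$ norm of $\mathbb E\|R_k\|_Y$ is therefore at most $C(W_k-W_{k+1})^aB_k$. This is bounded in $\ell^q$ by \eqref{tele}.

For the other terms of \eqref{split}, Jensen's inequality and \eqref{slow} give
$$\int\Big(\mathbb E\,|c_\alpha(2^k(x-z))|\,\|u_k^{\phi_\alpha}(z)\|_Y\Big)^r d\lambda_k(x)\le\|c_\alpha\|_{L^r}^r\int\|u_k^{\phi_\alpha}\|_Y^r\,d\sigma_k.$$
Fix $\alpha\in S$ and write $y_k=u_k^{\phi_\alpha}$. It remains to prove
\begin{equation}\label{goal2}
\big\|\,\|y_k\|_{L^r(\sigma_k;Y)}\big\|_{\ell^q_k}\lesssim1.
\end{equation}
Only finitely many $y_k$ are nonzero, and the left side is finite by \eqref{prod}, \eqref{rep} and \eqref{trace}. For $m\in\cA$, \eqref{rep} and \eqref{diff} give the pointwise bounds
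\begin{equation}\label{BV}
\|2^{kw_m}y_k\|_{X_m}\lesssim\mu_k,\qquad\|2^{kw_m}y_k-2^{(k+1)w_m}y_{k+1}\|_{X_m}\lesssim\mu_k-\mu_{k+1}.
\end{equation}

\emph{Step 4: case (a).}
Put $Z_k=\mu_k^{-1/r}y_k$. The left side of \eqref{goal2} is the norm of $Z$ in $\ell^q(L^r(\mu;Y))$. The shift $(\tau Z)_k=Z_{k+1}$ preserves this norm, so $\|(1-2^w\tau)Z\|\ge|1-2^w|\,\|Z\|$. By (a),
$$\|Z\|\lesssim\|TZ\|,\qquad T=\prod_{m\in\cA}(1-2^{w_m}\tau).$$
For $m\in\cA$, \eqref{BV} and $\mu_{k+1}\sim\mu_k$ give
$$2^{kw_m}\|Z_k-2^{w_m}Z_{k+1}\|_{X_m}\lesssim\mu_k^{-1/r}(\mu_k-\mu_{k+1}).$$
The factors of $T$ commute, and $F_{m,k+1}\lesssim F_{m,k}$. Hence, with $L=\#\cA$,
$$2^{kw_m}\|(TZ)_k\|_{X_m}\lesssim\mu_k^{-1/r}\times
\begin{cases}\mu_k-\mu_{k+L},&m\in\cA,\\ F_{m,k},&m\notin\cA.\end{cases}$$
Apply \eqref{prod}, H\"older's inequality for $\sigma_k$, \eqref{W} and \eqref{trace}. The result is
$$\|(TZ)_k\|_{L^r(\mu;Y)}\lesssim(W_k-W_{k+L})^aB_k,$$
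and \eqref{goal2} follows from \eqref{tele}.

\emph{Step 5: case (b).}
Now $S=\{d/q'\}$, and in Step 3 we choose $\phi_\alpha=cD^{-d/q}\Psi$ with $c=1/(D^{-d}\Psi)(0)$. If $m\in\cC$, then $s_m=-d/q$, so $y_k=c\Delta_kf_m$. Hence the sums of $y_k$ over intervals of integers are uniformly bounded in $X_m$.

Fix $k$ and a sign, and define
$$\bar y_h=\frac1h\sum_{i=0}^{h-1}y_{k\pm i}\,\chi_{\{\mu_{k\pm i}\le2\mu_k\}}.$$
Then $\bar y_1=y_k$ and $\bar y_h\to0$ pointwise. Thus $y_k=\sum_{h=1,2,4,\dots}(\bar y_h-\bar y_{2h})$. We claim that
\begin{equation}\label{three}
\|\bar y_h-\bar y_{2h}\|_{L^{r_m}(\sigma_k;X_m)}\lesssim
\begin{cases}|W_k-W_{k\pm2h}|^{1/\rho},&m\in\cA,\\ (\mathcal M\gamma_m)_k,&m\in\cB,\\ h^{-1},&m\in\cC.\end{cases}
\end{equation}
For $m\in\cA$, sum the second bound in \eqref{BV} where $\mu_l\le2\mu_k$, and use the first bound elsewhere. This gives
$$\|y_l\chi_{\{\mu_l\le2\mu_k\}}-y_k\|_{X_m}\lesssim\min\{\mu_k,|\mu_k-\mu_l|\},$$
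so \eqref{W} applies. For $m\in\cB$, we have $\sigma_k\le2\sigma_l$ on $\{\mu_l\le2\mu_k\}$, so \eqref{rep} and \eqref{trace} apply to each term. For $m\in\cC$, the indices retained at a given point form an interval, because $\mu_l$ is monotone in $l$. This proves \eqref{three}.

The inequality in (b) says exactly that $\sum_{\cC}\theta_m\ge b$. So \eqref{prod}, \eqref{three} and H\"older's inequality yield, for both signs,
$$\|y_k\|_{L^r(\sigma_k;Y)}\lesssim B_k\sum_{h=1,2,4,\dots}|W_k-W_{k\pm2h}|^ah^{-b}.$$
Taking the smaller bound and applying Lemma \ref{twosided} proves \eqref{goal2}.
\end{proof}

\subsection{Necessary conditions}
For $\delta=d$ the next lemma is \cite[Lemma 2.6]{Ch}. For $\delta<d$ it is a short substitute for the Cantor-type constructions of \cite{BM} and \cite[Lemma 2.9]{Ch}.

\begin{lemma}\label{test}
Let $0<\delta\le d$. There are $g_N\in\cS_0$ such that, for each $1\le p\le\infty$ and all large $N$,
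$$\|D^{-\delta/p'}g_N\|_{L^p}\sim N^{1/p^*}.$$
\end{lemma}
\begin{proof}[\textbf{Proof}]
Take a compact set $K$ and a probability measure $\nu$ on $K$ with $\nu(B(x,t))\sim t^{d-\delta}$ for $x\in K$ and $0<t\le1$. A point serves if $\delta=d$. Otherwise take a product of $d$ self-similar Cantor sets of dimension $1-\delta/d$. Put
$$g_N=\sum_{k=1}^N\Delta_k\nu,\qquad\varrho(x)=\operatorname{dist}(x,K).$$

Clearly $\|g_N\|_{L^1}\lesssim1$. Since $\Phi_k*\nu\lesssim2^{-k(d-\delta)}$ and $|D^{-\delta/p'}\Psi|\lesssim\Phi^2$,
$$|D^{-\delta/p'}g_N|\lesssim\sum_{k=1}^N2^{k\delta/p}(1+2^k\varrho)^{-d-1}.$$
For $p=\infty$ this sum is at most $N$. For $1<p<\infty$ it is $O(\min\{2^N,1/\varrho\}^{\delta/p})$ where $\varrho\le1$, and $O(\varrho^{-d-1})$ elsewhere. Covering $K$ by $O(t^{\delta-d})$ balls of radius $t\le1$ gives $|\{\varrho\le t\}|\lesssim t^\delta$. Hence
\begin{equation}\label{sum}
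\Big\|\sum_{k=1}^N2^{k\delta/p}(1+2^k\varrho)^{-d-1}\Big\|_{L^p}\lesssim N^{1/p},\qquad1<p<\infty.
\end{equation}
This proves all the upper bounds.

For $R\ge1$,
$$\int|\hat\nu(\xi)|^2e^{-|\xi|^2/R^2}d\xi=cR^d\iint e^{-R^2|x-z|^2/4}\,d\nu(x)\,d\nu(z)\sim R^\delta.$$
Let $C$ be large and $R\ge C$. By the upper bound in this estimate, the regions $|\xi|<R/C$ and $|\xi|>CR$ contribute $O((C^{-\delta}+e^{-C^2/2})R^\delta)$. So, for a fixed large $C$,
$$\int_{R/C\le|\xi|\le CR}|\hat\nu|^2|\xi|^{-\delta}\,d\xi\gtrsim1.$$
As $\hat g_N=\hat\nu$ on $2\le|\xi|\le2^N$, summing over disjoint annuli gives
$$N\lesssim\|D^{-\delta/2}g_N\|_{L^2}^2\le\|D^{-\delta/p'}g_N\|_{L^p}\|D^{-\delta/p}g_N\|_{L^{p'}}.$$
Since $1/p^*+1/(p')^*=1$, the lower bounds follow from the upper ones.
\end{proof}

\begin{prop}\label{nec}
If $n=1$ and \eqref{bad} holds for some $0<\delta\le d$, then \eqref{GN} fails.
\end{prop}
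\begin{proof}[\textbf{Proof}]
For $u=D^{-s-\delta/q'}g_N$ we have $D^{s_m}u=D^{-\delta/p_m'}g_N$. Thus \eqref{GN} would give $N^{1/q^*}\lesssim N^{\sum_m\theta_m/p_m^*}$ for all large $N$.
\end{proof}

\section{Anisotropic Gagliardo--Nirenberg inequalities}\label{sec3}
For $k\in\Z^n$, let $P_k$ be the product of the operators $\Delta_{k_j}$ acting in the blocks $x_j$. Write $\Psi_j$ for the kernel $\Psi$ on $\R^{d_j}$.

If all orders of differentiation are nonnegative, \eqref{GN} extends from $\cS_0$ to $\cS(\R^d)$. To see this, apply it to $u_N=\sum_{\max_j|k_j|\le N}P_ku$. These truncations are uniformly bounded on every $L^{\bm p}$, and $D^{\bm s}u_N\to D^{\bm s}u$ pointwise, so Fatou's lemma applies.

Both main proofs use a perturbation of the weights. If $j$ is not critical, the numbers $\bm w_m(j)$ are not all equal, by \eqref{scaling}. So the functional $\eta\mapsto\sum_m\eta_m\bm w_m(j)$ is nonzero on the hyperplane $\sum_m\eta_m=0$. Choose $\eta$ in this hyperplane outside the kernels of these finitely many functionals, and put
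$$\bm\zeta=\sum_m\eta_m\bm w_m,\qquad\theta_m^\pm=\theta_m\pm\eta_m.$$
After multiplying $\eta$ by any sufficiently small positive number,
\begin{equation}\label{pert}
\theta_m^\pm>0,\qquad\bm w_m(j)\ne\pm\bm\zeta(j)\quad\text{for all $m$ and all noncritical $j$}.
\end{equation}

\subsection{Mixed Lebesgue spaces}
\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Clearly (1) implies (2). All norms factor on products, so (2) implies the one-block inequality in each block. Since $\bm\kappa>\bm0$, we have $1<\bm q(j)<\infty$. Proposition \ref{nec} with $\delta=d_j$ now gives (3).

Assume (3). Suppose first that the indices of every block satisfy (a) or (b) of Proposition \ref{vector}. We use induction on $n$. For $n=1$, take $E=\mathbb C$.

For $n>1$, let a tilde denote the first $n-1$ blocks. Given $u\in\cS_0$, let $K$ be the projection of $\operatorname{supp}\hat u$ onto these blocks. Let $E$ be the closure in $L^1$ of the Schwartz functions of $\tilde x$ with spectrum in $K$. By Young's inequality,
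$$\|g\|_Y=C^{-1}\|D^{\tilde{\bm s}}g\|_{L^{\tilde{\bm q}}},\qquad\|g\|_{X_m}=\|D^{\tilde{\bm s}_m}g\|_{L^{\tilde{\bm p}_m}}$$
are continuous norms on $E$. By the induction hypothesis, $\|g\|_Y\le\prod_m\|g\|_{X_m}^{\theta_m}$ for some $C$ independent of $K$. Proposition \ref{vector}, applied to $x_n\mapsto u(\cdot,x_n)$, gives \eqref{GN}.

In the general case, define $\bm q^\pm$ and $\bm s^\pm$ by
$$\frac1{\bm q^\pm}=\frac1{\bm q}\pm\sum_m\frac{\eta_m}{\bm p_m^*},\qquad\bm s^\pm-\frac{\bm d}{\bm q^\pm}=\bm s-\frac{\bm d}{\bm q}\pm\bm\zeta.$$
Replace $(\theta_m,\bm q,\bm s)$ by $(\theta_m^\pm,\bm q^\pm,\bm s^\pm)$. Then $\bm w_m$ becomes $\bm w_m\mp\bm\zeta$, and the equality in \eqref{scaling} is preserved. For small $\eta$ the gain remains positive and $\bm q^\pm\in(1,\infty)^n$.

By \eqref{pert}, the noncritical blocks now satisfy (a). A critical block stays critical, and both sides of \eqref{crit} change by the same amount, so it satisfies (b). The first part of the proof gives
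\begin{equation}\label{pm}
\|D^{\bm s^\pm}u\|_{L^{\bm q^\pm}}\lesssim\prod_m\|D^{\bm s_m}u\|_{L^{\bm p_m}}^{\theta_m^\pm}.
\end{equation}

Lizorkin's multiplier theorem \cite{Li} yields the Littlewood--Paley equivalence
$$\|D^{\bm t}u\|_{L^{\bm r}}\sim\Big\|\Big(\sum_k|2^{k\cdot\bm t}P_ku|^2\Big)^{1/2}\Big\|_{L^{\bm r}},\qquad\bm t\in\R^n,\ \bm r\in(1,\infty)^n,\ u\in\cS_0.$$
The pair $(\bm s,1/\bm q)$ is the midpoint of the pairs $(\bm s^\pm,1/\bm q^\pm)$. Hence the Cauchy--Schwarz and H\"older inequalities give
$$\|D^{\bm s}u\|_{L^{\bm q}}^2\lesssim\|D^{\bm s^+}u\|_{L^{\bm q^+}}\|D^{\bm s^-}u\|_{L^{\bm q^-}}.$$
Together with \eqref{pm}, this proves (1).
\end{proof}

\subsection{The case $q=\infty$}
In this subsection we assume the hypotheses of Theorem \ref{infty}. We may take $\bm s=\bm0$, so that $\bm w_m=\bm s_m-\bm d/p_m$. Put $A_m=\|D^{\bm s_m}u\|_{L^{p_m}}$.

\begin{lemma}\label{allone}
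If every $p_m$ equals $1$ and no block is critical, then
$$\sup_x\sum_{k\in\Z^n}|P_ku(x)|\lesssim\prod_mA_m^{\theta_m},\qquad u\in\cS_0.$$
\end{lemma}
\begin{proof}[\textbf{Proof}]
Fix $x$ and let $y_k=P_ku(x)$, a finitely supported sequence. Put $|y|_{\bm v}=\sum_k2^{k\cdot\bm v}|y_k|$ and $(\tau_jy)_k=y_{k+e_j}$. Since $|\tau_jy|_{\bm v}=2^{-\bm v(j)}|y|_{\bm v}$, every finitely supported sequence satisfies
\begin{equation}\label{shift}
|1-2^{w-\bm v(j)}|\,|y|_{\bm v}\le|(1-2^w\tau_j)y|_{\bm v}\le(1+2^{w-\bm v(j)})|y|_{\bm v}.
\end{equation}
Let $T_m=\prod_j(1-2^{\bm w_m(j)}\tau_j)$ and $T=\prod_mT_m$. We have
$$2^{k\cdot\bm w_m}y_k=\int\prod_j(D^{-\bm s_m(j)}\Psi_j)\big(2^{k_j}(x_j-z_j)\big)\,D^{\bm s_m}u(z)\,dz.$$
Take one difference in each $k_j$, and sum the absolute values using \eqref{diff}. The sums telescope, so $|T_my|_{\bm w_m}\lesssim A_m$. By \eqref{shift}, $|Ty|_{\bm w_m}\lesssim A_m$ for every $m$.

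Since $\sum_m\theta_m^\pm\bm w_m=\pm\bm\zeta$, the bounds \eqref{pert}, \eqref{shift} and H\"older's inequality give
$$|y|_{\pm\bm\zeta}\lesssim|Ty|_{\pm\bm\zeta}\le\prod_m|Ty|_{\bm w_m}^{\theta_m^\pm}\lesssim\prod_mA_m^{\theta_m^\pm}.$$
Finally, $|y|_{\bm0}^2\le|y|_{\bm\zeta}|y|_{-\bm\zeta}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{infty}}]
\emph{Sufficiency.}
Let $J$ be the complement of $I$. For $k\in\Z^J$, let $Q_k$ be the product of the $\Delta_{k_j}$ with $j\in J$; it is the identity if $J$ is empty. Put $A_m(k)=2^{-\sum_{j\in J}k_j\bm w_m(j)}A_m$. We claim that
\begin{equation}\label{claim}
\|Q_ku\|_{L^\infty}\lesssim\prod_mA_m(k)^{\vartheta_m}
\end{equation}
whenever $\vartheta_m>0$, $\sum_m\vartheta_m=1$, and $\sum_m\vartheta_m\bm w_m$ vanishes on $I$.

If $I=\varnothing$, Bernstein's inequality gives $\|Q_ku\|_{L^\infty}\lesssim A_m(k)$ for each $m$, and \eqref{claim} follows. Let $I\ne\varnothing$. The same bound holds when $p_m=\infty$, because then $\bm s_m=\bm w_m$ vanishes on $I$.

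The remaining factors, if there are any, have $p_m=1$. With their weights normalized, they satisfy the hypotheses of Lemma \ref{allone} in the blocks of $I$. Apply that lemma to $Q_ku$ with $x_J$ fixed. Bernstein's inequality in $x_J$ gives
$$\sup_{x_J}\Big\|\prod_{j\in I}D_{x_j}^{\bm s_m(j)}Q_ku(\cdot,x_J)\Big\|_{L^1_{x_I}}\lesssim A_m(k).$$
A weighted geometric mean of these bounds for $\|Q_ku\|_{L^\infty}$ proves \eqref{claim}.

If $J=\varnothing$, take $\vartheta=\theta$. Otherwise, for $j\in J$ write $e_j=\sum_m\eta_m^j\bm w_m$. Subtracting a multiple of $\theta$ from $\eta^j$, we may assume $\sum_m\eta_m^j=0$. Put $t_j=\sum_m\eta_m^j\log_2A_m$. For a small $\epsilon>0$, the choices $\vartheta=\theta\pm\epsilon\eta^j$ in \eqref{claim} give
$$\|Q_ku\|_{L^\infty}\lesssim2^{-\epsilon\max_{j\in J}|k_j-t_j|}\prod_mA_m^{\theta_m}.$$
Summing over $k$ proves \eqref{GN}.

\emph{Necessity.}
Suppose that $I\ne\varnothing$ and that $m_0$ satisfies neither alternative. If $p_{m_0}=1$, some block $j$ is critical, and $\sum_m\theta_m/p_m^*<1$. By Proposition \ref{nec} with $\delta=d_j$, inequality \eqref{GN} fails on products.

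If $1<p_{m_0}<\infty$, take any $j\in I$ and put $\phi_j=\Psi_j$. If $p_{m_0}=\infty$, take $j\in I$ with $\alpha:=\bm s_{m_0}(j)\ne0$, and put $\phi_j=\Psi_j-2^{-\alpha}\Psi_j(2\,\cdot)$. In the latter case $\phi_j(0)\ne0$ and $(D^\alpha\phi_j)(0)=0$. In both cases let $\phi_i=\Psi_i$ for $i\ne j$.

As $j\in I$, there is $\bm v$ orthogonal to all $\bm w_m$ with $\bm v(j)=1$. As in \cite[Section 3.2]{Ch}, we use a sum of dilates:
$$u(x)=\sum_{l=1}^N\prod_{i=1}^n\phi_i(2^{l\bm v(i)}x_i).$$
Then $|u(0)|\sim N$. Since $\bm v\cdot\bm w_m=0$, the triangle inequality gives $A_m\lesssim N$ for every $m$. It therefore suffices to show $A_{m_0}=o(N)$.

Let $p=p_{m_0}<\infty$. After applying $D^{\bm s_{m_0}}$, the $l$-th term has $L^p$ norm $O(2^{ld_j/p}(1+2^l|x_j|)^{-d_j-1})$ in the variables other than $x_j$. Minkowski's inequality and \eqref{sum}, with $K=\{0\}$, give $A_{m_0}\lesssim N^{1/p}$. If $p_{m_0}=\infty$, then
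$$|D^{\bm s_{m_0}}u(x)|\lesssim\sum_l|(D^\alpha\phi_j)(2^lx_j)|\lesssim\sum_l\min\{|2^lx_j|,|2^lx_j|^{-1}\}\lesssim1.\qedhere$$
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
Here $\bm w_m=s_me_m-\bm d/p_m$ for $1\le m\le n$, and the hypotheses give $\sum_md_m/(s_mp_m)=1$. So the vectors orthogonal to all $\bm w_m$ are exactly the multiples of $(1/(s_jp_j))_{j=1}^n$. Consequently $I=\{j:p_j<\infty\}\ne\varnothing$, and a critical block exists exactly when $\#I=1$. If $p_m=\infty$, then $s_me_m$ vanishes on $I$. The conclusion now follows from Theorem \ref{infty}.
\end{proof}

\section{Inequalities without a gain of integrability}\label{sec4}
\subsection{One block}
We use the following part of \cite[Theorem 1.1]{Ch}, whose $L^1$ case rests on a theorem of Cohen \cite{Co}. Let $1\le p_1<p_2\le\infty$, $0<\vartheta<1$, $1/p=\vartheta/p_1+(1-\vartheta)/p_2$ and $\delta\in\R$. If $p_1>1$ or $\delta\notin(0,d]$, then
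\begin{equation}\label{two}
\|D^{\delta/p}u\|_{L^p}\lesssim\|D^{\delta/p_1}u\|_{L^{p_1}}^\vartheta\|D^{\delta/p_2}u\|_{L^{p_2}}^{1-\vartheta},\qquad u\in\cS_0.
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{one}}]
One direction is Proposition \ref{nec}. Suppose that \eqref{bad} holds for no $\delta\in(0,d]$. The block is critical exactly when the equalities in \eqref{bad} hold with $\delta=d$. Hence Theorem \ref{main} gives \eqref{GN} when $\kappa>0$ and $q<\infty$. If $q=\infty$, then either $I=\varnothing$, or all $p_m=\infty$ and all $s_m=s$; so Theorem \ref{infty} applies. It remains to treat $\kappa=0$, $q<\infty$.

Suppose that $s_m$ is not an affine function of $1/p_m$. Then there is $\eta\in\R^M$ with $\sum\eta_m=\sum\eta_m/p_m=0$ and $\sum\eta_ms_m=1$. Put $A_m=\|D^{s_m}u\|_{L^{p_m}}$ and $t=\sum\eta_m\log_2A_m$. For small $\epsilon>0$, H\"older's inequality with the weights $\theta\pm\epsilon\eta$ gives
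$$\|\Delta_kD^su\|_{L^q}\lesssim2^{-\epsilon|k-t|}\prod_mA_m^{\theta_m},$$
and we sum over $k$.

Otherwise, \eqref{scaling} gives $s_m-s=\delta(1/p_m-1/q)$ for some real $\delta$. For $0\le t\le1$, put $\Lambda(t)=\|D^{s+\delta(t-1/q)}u\|_{L^{1/t}}$. We must show
$$\Lambda\Big(\sum_m\frac{\theta_m}{p_m}\Big)\lesssim\prod_m\Lambda(1/p_m)^{\theta_m}.$$
If $\delta\notin(0,d]$ or all $p_m>1$, this follows by merging two factors at a time with \eqref{two}.

In the remaining case $1/q^*\le\sum_m\theta_m/p_m^*$. If $q=1$, all $p_m$ equal $1$ and there is nothing to prove. If $q>1$, this inequality says that $\Theta:=\sum_{p_m=1}\theta_m\le\sum_{p_m=\infty}\theta_m$. By Plancherel's theorem, $\Lambda(1/2)^2\le\Lambda(0)\Lambda(1)$. So we may replace $\Lambda(0)^\Theta\Lambda(1)^\Theta$ by $\Lambda(1/2)^{2\Theta}$. No $L^1$ factor remains, and the previous case applies.
\end{proof}

\subsection{A counterexample for two blocks}
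The construction is a lamination of the kind used by Conti--Faraco--Maggi \cite{CFM} for Ornstein's non-inequality \cite{Or}.

\begin{proof}[\textbf{Proof of Proposition \ref{counter}}]
In the two blocks, the equalities in \eqref{bad} force $\delta=4$ and $\delta=-4$, respectively. By Theorem \ref{one}, inequality \eqref{false} holds for products.

Suppose that it holds on $\cS_0$, and hence on $\cS(\R^2)$. The Hilbert transform is bounded on $L^{4/3}$, so
\begin{equation}\label{hess}
\|\partial_1\partial_2u\|_{L^{4/3}}^2\lesssim\|\partial_1^2u\|_{L^1}\|\partial_2^2u\|_{L^2},\qquad u\in C_0^\infty(\R^2).
\end{equation}
Let $\omega$ be a smooth real function on $\mathbb T=\R/\Z$ with mean zero, and let $\Omega$ be periodic with $\Omega''=\omega$. Fix $0\ne\chi\in C_0^\infty(\R^2)$. Put $\xi_l=(1,2^{-l/4})$, $t_l=L_l\,\xi_l\cdot x$, and
$$u=\chi\sum_{l=1}^NL_l^{-2}\Omega(t_l)\prod_{i<l}(1+\omega(t_i)),\qquad h_l=\omega(t_l)\prod_{i<l}(1+\omega(t_i)).$$
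The Hessian of the $l$-th term of $u$ is $\chi h_l\,\xi_l\otimes\xi_l+O(1/L_l)$, with a constant independent of $L_l,\dots,L_N$.

Let $L_N\to\infty$, then $L_{N-1}\to\infty$, and so on. By the Riemann--Lebesgue lemma, each limit replaces $t_l$ by an independent uniform variable on $\mathbb T$. Thus \eqref{hess} gives
\begin{equation}\label{mart}
\Big\|\sum_l2^{-l/4}h_l\Big\|_{L^{4/3}(\mathbb T^N)}^2\lesssim\Big\|\sum_lh_l\Big\|_{L^1(\mathbb T^N)}\Big\|\sum_l2^{-l/2}h_l\Big\|_{L^2(\mathbb T^N)},
\end{equation}
uniformly in $N$ and $\omega$. By bounded convergence, we may take $\omega=1$ on one half of $\mathbb T$ and $\omega=-1$ on the other.

Then $\sum_lh_l=\prod_l(1+\omega(t_l))-1$ has $L^1$ norm at most $2$. The $h_l$ are orthogonal and $\|h_l\|_{L^2}^2=2^{l-1}$. So the right side of \eqref{mart} is $O(N^{1/2})$.

The set on which $l$ is the first index with $\omega(t_l)=-1$ has measure $2^{-l}$. On this set,
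$$\sum_i2^{-i/4}h_i=\frac12\Big(\sum_{i=1}^{l-1}2^{3i/4}-2^{3l/4}\Big)\gtrsim2^{3l/4}$$
for all large $l$, because $2^{3/4}<2$. The left side of \eqref{mart} is therefore at least $cN^{3/2}$ for large $N$, a contradiction.
\end{proof}

\end{document}
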